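# A short consistency proof for the sparsest permutation algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raskutti and Uhler showed that the sparsest permutation (SP) algorithm recovers the Markov equivalence class of a Bayesian network exactly when the sparsest Markov representation (SMR) assumption holds. They also showed that this assumption is strictly weaker than restricted-faithfulness. We give a short proof of both results. It invokes neither the minimal I-MAP theorem nor the global Markov property, and uses one lemma derived directly from the rules of conditional independence. For strictness, we replace a check of all permutations by an explicit distribution on four bits, which is verified by looking at the last vertex of an ordering. We close with a Gaussian example of strictness and an example showing that the positivity hypothesis cannot simply be dropped.

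## 1 Introduction

Causal structure learning asks how much of the directed structure of a system can be recovered from observations alone. In the standard model, random variables $X_1,\dots,X_p$ with joint distribution $\mathbb P$ are indexed by the vertices $[p]$ of a *directed acyclic graph* (DAG) $G$. Let $\operatorname{pa}(k)$ be the set of parents of $k$. Let $\operatorname{nd}(k)$ be the set of its nondescendants, that is, the vertices other than $k$ that no directed path from $k$ reaches. We abbreviate the conditional independence (CI) relation $X_A\perp\!\!\!\perp X_B\mid X_C$ to $A\perp B\mid C$, and we allow $B$ to contain $C$. Then $\mathbb P$ is *Markov* to $G$ if
$$k\perp \operatorname{nd}(k)\mid \operatorname{pa}(k)\qquad\text{for all }k.$$
When $\mathbb P$ is fixed, we call such a $G$ a *Markov DAG*. We write $|G|$ for its number of edges.

Suppose that $\mathbb P$ is Markov to an unknown DAG $G^*$. DAGs that impose the same CI relations are *Markov equivalent*, and the target of inference is the equivalence class $\mathcal M(G^*)$. Two DAGs are Markov equivalent if and only if they have the same *skeleton* (underlying undirected graph) and the same *v-structures* (triples $j\to\ell\leftarrow k$ with $j,k$ nonadjacent) (Verma and Pearl, 1990). As in the original proof, we take this description of $\mathcal M(G^*)$ as given.

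The classical guarantees for the PC algorithm (Spirtes et al., 2000) and for greedy equivalence search (Chickering, 2002) assume *faithfulness*: every CI relation of $\mathbb P$ is imposed by $G^*$. The following condition asks for less.

**Definition 1.1** (Ramsey et al., 2006). A distribution that is Markov to $G^*$ satisfies *restricted-faithfulness* if, for all distinct $j,k$ and all $S\subseteq[p]\setminus\{j,k\}$, the relation $j\perp k\mid S$ implies that

1. $j$ and $k$ are nonadjacent in $G^*$ (*adjacency-faithfulness*), and
2. if they have a common neighbor in $G^*$, then $S$ d-separates them in $G^*$ (*orientation-faithfulness*).

We need only one immediate consequence of the definition of d-separation. If $S$ d-separates $j$ from $k$ and $j-\ell-k$ is a path, then $\ell\notin S$ when $\ell$ is a collider on this path, and $\ell\in S$ when it is not.

Raskutti and Uhler (2018, Theorems 2.3 and 2.4) found the exact condition for consistency of their SP algorithm and proved it strictly weaker than restricted-faithfulness. Their argument imports the minimal I-MAP theorem (Verma and Pearl, 1988; Pearl, 1988, Chapter 3, Theorem 9) and the fact that d-separation implies conditional independence. For strictness they use a 4-cycle with prescribed CI relations, work out one of its 24 permutations, and leave the others to the reader.

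Later work has clarified the role of sparsity. Forster et al. (2018) call the sparsest Markov DAGs *frugal*, and Lam (2023) compares frugality with other assumptions. Lam et al. (2022) state the minimal I-MAP theorem for all distributions with the intersection property. Ramsey et al. (2024) and Teh et al. (2024) observe that SP returns exactly the frugal DAGs. This observation rests on the minimal I-MAP theorem, and we also organize the proof around it.

Our contribution is to make the whole argument short and elementary. The part of the minimal I-MAP theorem that SP needs can be proved in a few lines without reference to d-separation, and the same lemma then verifies a new example of strictness with no enumeration. Section 2 contains the complete proof. Section 3 gives two supplementary Gaussian examples, and Section 4 discusses what has been simplified.

## 2 Sparsest permutation (SP) algorithm

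In this section, we define the algorithm and prove the two theorems. Besides symmetry, we use two basic rules of conditional independence (Dawid, 1979; Pearl, 1988, Section 3.1). Let $S,T\subseteq U$ and $k\notin U$.

- **(C)** If $S\subseteq T$, then $k\perp U\mid S$ holds if and only if both $k\perp T\mid S$ and $k\perp U\mid T$ hold.
- **(I)** If $S\cup T=U$, then $k\perp U\mid S$ and $k\perp U\mid T$ together imply $k\perp U\mid S\cap T$.

Rule (C) is the chain rule and is valid for every distribution. In particular, $k\perp U\mid S$ survives shrinking $U$ or enlarging $S$, as long as $S\subseteq U$.

Rule (I) is the *intersection property*. It holds when $\mathbb P$ has a strictly positive density with respect to a product measure: a conditional density on a product set that ignores each of two blocks of coordinates ignores both. Raskutti and Uhler work with positive distributions. Throughout this section we assume only (I).

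Given a permutation $\pi$ of $[p]$, let $\operatorname{pre}(k)$ be the set of vertices that come before $k$. The DAG $G_\pi$ has an edge $j\to k$ exactly when
$$j\in\operatorname{pre}(k)\quad\text{and}\quad j\not\perp k\mid \operatorname{pre}(k)\setminus\{j\}.$$
The SP algorithm outputs all the DAGs $G_\pi$ for which $|G_\pi|$ is smallest. It is *consistent* for $(G^*,\mathbb P)$ if every output lies in $\mathcal M(G^*)$.

The following lemma is the only tool we need. Its content is classical: it combines the construction of Verma and Pearl (1988) with the equivalence of the ordered and local Markov properties (Lauritzen et al., 1990). We prove it directly.

**Lemma 2.1.** *Let $\pi$ be a topological order of a DAG $G$. Then $G$ is a Markov DAG if and only if $G_\pi\subseteq G$.*

*Proof.* Parents and nondescendants refer to $G$. The inclusion $G_\pi\subseteq G$ says that $k\perp\operatorname{pre}(k)\mid\operatorname{pre}(k)\setminus\{j\}$ for all $k$ and all $j\in\operatorname{pre}(k)\setminus\operatorname{pa}(k)$. By repeated use of (I) in one direction, and by (C) in the other, this is equivalent to
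$$k\perp\operatorname{pre}(k)\mid\operatorname{pa}(k)\qquad\text{for all }k.\tag{1}$$
The Markov property implies (1), because $\operatorname{pre}(k)\subseteq\operatorname{nd}(k)$.

Conversely, assume (1) and fix $k$. Starting from $N=\operatorname{pre}(k)$, add the remaining nondescendants of $k$ to $N$ in the order $\pi$. We show that each step preserves $k\perp N\mid\operatorname{pa}(k)$. Let $m$ be the next vertex. Its parents are earlier nondescendants of $k$, so
$$\operatorname{pa}(m)\subseteq N\subseteq N\cup\{k\}\subseteq\operatorname{pre}(m).$$
Hence (1) for $m$ gives $m\perp k\mid N$, and then (C) gives $k\perp N\cup\{m\}\mid\operatorname{pa}(k)$. At the end, $N=\operatorname{nd}(k)$. ∎

We now recall the assumption that characterizes consistency.

**Definition 2.2** (Raskutti and Uhler, 2018). The pair $(G^*,\mathbb P)$ satisfies the *SMR assumption* if $G^*$ is a Markov DAG and every Markov DAG $G$ with $|G|\le|G^*|$ lies in $\mathcal M(G^*)$.

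**Theorem 2.3** (Raskutti and Uhler, 2018). *Let $\mathbb P$ be Markov to $G^*$. The SP algorithm is consistent if and only if $(G^*,\mathbb P)$ satisfies the SMR assumption.*

*Proof.* By Lemma 2.1, every $G_\pi$ is a Markov DAG and every Markov DAG contains some $G_\pi$. So the outputs are exactly the Markov DAGs with the least number $s$ of edges, and $s\le|G^*|$. Under the SMR assumption they all lie in $\mathcal M(G^*)$.

Conversely, if they all lie in $\mathcal M(G^*)$, then $s=|G^*|$, since equivalent DAGs share a skeleton. Every Markov DAG with at most $|G^*|$ edges is then an output, and so lies in $\mathcal M(G^*)$. ∎

Next we compare the two assumptions. The implication below uses the skeleton and collider argument of Ramsey et al. (2006) and Raskutti and Uhler (2018, Lemma 2.1). We apply it to an arbitrary Markov DAG, so that it does not pass through the algorithm.

**Theorem 2.4** (Raskutti and Uhler, 2018). *Restricted-faithfulness implies the SMR assumption. The converse fails, even for strictly positive distributions.*

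*Proof.* Assume restricted-faithfulness. Let $G$ be a Markov DAG with $|G|\le|G^*|$, and fix a topological order of $G$. If $j$ precedes $k$ and they are nonadjacent in $G$, then Lemma 2.1 gives $j\perp k\mid S$ for $S=\operatorname{pre}(k)\setminus\{j\}$. By adjacency-faithfulness, they are nonadjacent in $G^*$ too. Since $|G|\le|G^*|$, the two skeletons coincide. For a common neighbor $\ell$ of such a pair, orientation-faithfulness gives the first of the equivalences
$$j\to\ell\leftarrow k\text{ in }G^*\iff \ell\notin S\iff \ell\text{ comes after }k\iff j\to\ell\leftarrow k\text{ in }G.$$
Thus the v-structures coincide as well, and $G\in\mathcal M(G^*)$.

For the failure of the converse, let $X_1,X_2,X_3$ be independent fair bits, and let $X_4$ be a bit with
$$\mathbb P(X_4=1\mid X_1,X_2,X_3)=\begin{cases}2/3&\text{if }X_1=X_2=X_3,\\ 1/3&\text{otherwise.}\end{cases}$$
This distribution is strictly positive and is Markov to the DAG $G^*$ with edges $1\to4$, $2\to4$, $3\to4$. Flipping the first three bits together preserves $\mathbb P$, so $X_1$ and $X_4$ are independent. Hence adjacency-faithfulness fails. We record two further facts.

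(a) *No two variables are independent given the other two.* By symmetry there are two cases. Given $X_2=X_3=0$, the probability of $X_4=1$ depends on $X_1$. Given $X_3=0$ and $X_4=1$, the four values of $(X_1,X_2)$ have weights $2,1,1,1$, which are not of product form.

(b) *$X_4$ is not independent of $(X_i,X_j)$ for any distinct $i,j\le3$.* Indeed, $\mathbb P(X_4=1\mid X_i,X_j)$ is $1/2$ if $X_i=X_j$ and $1/3$ otherwise.

Now let $G$ be a Markov DAG with $|G|\le3$, and let $m$ be the last vertex in a topological order. By (a) and Lemma 2.1, the other three vertices are parents of $m$, so $G$ has no further edges. If $m\ne4$, then vertex $4$ has no parents and two nondescendants, and the Markov property contradicts (b). Hence $m=4$ and $G=G^*$, which proves the SMR assumption. ∎

Noisy parity colliders are standard violations of adjacency-faithfulness (Marx et al., 2021; Lee et al., 2026), and the example above is a variation on them. The parity of fair bits would not serve here, because its distribution is symmetric in all four variables and any of them could be the collider. The all-equal function singles out vertex $4$. We have not seen it used for this purpose before.

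## 3 SP algorithm for Gaussian DAG models

In this section, we give two examples that are not needed for the proofs above. In both, the $\epsilon_i$ are independent standard normal variables.

Raskutti and Uhler apply Theorem 2.4 to Gaussian models, so it is useful to know that the last-vertex argument also works there.

**Example 3.1.** Let
$$X_1=\epsilon_1,\quad X_2=X_1+\epsilon_2,\quad X_3=\epsilon_3,\quad X_4=X_1+2X_2+X_3+\epsilon_4,$$
so that $G^*$ has edges $1\to2$, $1\to4$, $2\to4$, $3\to4$. The covariance matrix and its inverse are
$$\Sigma=\begin{pmatrix}1&1&0&3\\1&2&0&5\\0&0&1&1\\3&5&1&15\end{pmatrix},\qquad \Sigma^{-1}=\begin{pmatrix}3&1&1&-1\\1&5&2&-2\\1&2&2&-1\\-1&-2&-1&1\end{pmatrix}.$$
Since $\operatorname{cov}(X_1,X_2\mid X_4)=1-3\cdot5/15=0$, adjacency-faithfulness fails.

Let $G$ be a Markov DAG with $|G|\le4$. As $\Sigma^{-1}$ has no zero entry, the last vertex $m$ of a topological order has three parents. At most one edge remains, so some vertex $u$ is adjacent only to $m$. By the Markov property, $X_u$ is uncorrelated with both variables other than $X_u$ and $X_m$. The zeros of $\Sigma$ force $u=3$ and $m=4$. In particular, $1$ cannot play the role of $u$, so $1$ and $2$ are adjacent. Thus $G$ equals $G^*$ up to the direction of the edge between $1$ and $2$, and the SMR assumption holds. □

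The next example shows that Theorem 2.3 is false for unrestricted distributions, so a hypothesis such as (I) is needed. Here we freely use that d-separation in a Markov DAG implies conditional independence (Lauritzen et al., 1990).

**Example 3.2.** Let
$$X_1=\epsilon_1,\quad X_2=\epsilon_2,\quad X_3=X_1+X_2,\quad X_4=X_3+\epsilon_4,$$
so that $G^*$ has edges $1\to3$, $2\to3$, $3\to4$. Each of $X_1,X_2,X_3$ is a function of the other two. For $\pi=(1,2,3,4)$, vertex $4$ therefore has no parents in $G_\pi$, and $|G_\pi|\le2$. So SP is not consistent.

The SMR assumption nevertheless holds. Let $G$ be a Markov DAG with $|G|\le3$. Since $X_3$ is correlated with every other variable, the skeleton of $G$ is connected and hence is a tree. Nonadjacent vertices of a tree are d-separated by a set of size at most one. But
$$\operatorname{cov}(X_3,X_1\mid X_2)=1,\qquad \operatorname{cov}(X_3,X_1\mid X_4)=\tfrac13,\qquad \operatorname{cov}(X_3,X_4\mid X_1)=1,$$
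and the same holds with $1$ and $2$ interchanged. So vertex $3$ is adjacent to all the others. Finally, $1\not\perp2\mid3$ forces $1\to3\leftarrow2$, and then $1\not\perp4$ forces $3\to4$. Hence $G=G^*$. □

## 4 Discussion

We have proved the two main theorems of Raskutti and Uhler for every distribution with the intersection property, and in particular for all positive distributions. The edge count in Theorem 2.3 and the collider argument in Theorem 2.4 were already short, and we claim no new idea in them. The savings lie in the two places where the original argument has most of its work.

First, the minimal I-MAP theorem and the global Markov property are replaced by Lemma 2.1, whose proof uses only (C), (I) and symmetry. Apart from these rules, Section 2 relies on a single cited result, the description of Markov equivalence by skeletons and v-structures. Theorem 2.3 needs only its elementary part, that equivalent DAGs have the same skeleton.

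Second, the check of 24 permutations is replaced by one observation. If no two variables are independent given all the others, then the last vertex of every ordering has $p-1$ parents. This is why the verification does not grow with $p$: the all-equal example with $p-1$ fair bits separates the two assumptions for every $p\ge4$, by the same argument.
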